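\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\tilde{\mathcal{X}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BM}{\mathrm{H}^{\mathrm{BM}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Vanishing cycles in even dimension and the integral Hodge conjecture}
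\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen proved that no nonzero middle cohomology class of a hypersurface of odd dimension extends over a Lefschetz pencil, even after base change. We settle the case of even dimension. Leave aside quadrics and cubic surfaces. Over a general linear system of dimension at least $7$ only the ambient classes extend, whatever the coefficients, while in dimension at most $6$ every class with finite coefficients extends. The same holds for sections of degree at least $3$ of any smooth projective variety. It follows that, with the classical exceptions, the product of a very general complete intersection with any smooth projective variety having torsion in its cohomology violates the integral Hodge conjecture. For an arbitrary projective family, we determine the extendable classes at all but finitely many primes.
\end{abstract}

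\maketitle

\section{Introduction}

All varieties in this paper are complex. For a smooth projective variety $X$, let $\mathrm{Hdg}^{2p}(X,\Z)$ be the group of classes in $\HH^{2p}(X,\Z)$ whose complexification has type $(p,p)$. It contains all torsion classes, as well as the group $\mathrm{Alg}^{2p}(X,\Z)$ of classes of algebraic cycles.

\begin{conj}[Integral Hodge Conjecture]
$\mathrm{Alg}^{2p}(X,\Z)=\mathrm{Hdg}^{2p}(X,\Z)$ for all $p$.
\end{conj}

The first counter-examples are due to Atiyah and Hirzebruch \cite{ah}. Benoist and Ottem \cite{bo} showed that the conjecture fails for the product of an Enriques surface and a very general curve of positive genus, and Colliot-Th\'el\`ene \cite{ct} explained this by unramified cohomology. Shen \cite{shen} traced the failure to the following notion.

\begin{defn}
A \textit{family} is a flat projective morphism $\pi:\X\to B$ of smooth complete varieties with connected fibers. Let $B^\circ\subset B$ be the open set over which $\pi$ is smooth. A \textit{model} consists of a smooth complete variety $\tilde B$, a generically finite surjection $\tilde B\to B$, and a resolution $\tX$ of $\X'=\X\times_B\tilde B$ which is an isomorphism wherever $\X'\to\tilde B$ is smooth. A point $\tilde t\in\tilde B$ above $t\in B^\circ$ gives an embedding $j_{\tilde t}:X_t\hookrightarrow\tX$. A class $\alpha\in\HH^k(X_t,R)$, with $R$ a commutative ring, is \textit{extendable} if it lies in the image of $j_{\tilde t}^*$ for some model and some $\tilde t$.
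\end{defn}

In \cite{shen} any resolution having $X_t$ as a fiber is allowed. This gives the same notion, as one sees by pulling back and pushing forward through a common resolution.

Algebraic classes on a very general fiber are extendable. Shen's main theorem says that in a Lefschetz pencil of hypersurfaces of odd dimension $n$, no nonzero class in $\HH^n(X,R)$ is extendable. He deduced the failure of the integral Hodge conjecture for the product of a very general such $X$, of degree at least $3$, and an Enriques surface. He also treated hyperplane sections of odd dimension. Kok \cite{kok} recast this in refined unramified cohomology and carried the counter-examples over to characteristic different from $2$. Both papers need $n$ to be odd: for even $n$, the vanishing sphere of a node can survive a base change inside an exceptional quadric.

Our main result settles the case of even $n$. The analogue of Shen's theorem is false for pencils, and it becomes true exactly when the linear system reaches dimension $7$. We write $h$ for the hyperplane class.

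\begin{thm}[Theorem \ref{thm main}]\label{thm intro}
Let $n\ge2$ be even, let $d\ge3$, and assume $(n,d)\neq(2,3)$. Let $\X\to B=\PP^r$ be a general linear system of hypersurfaces of degree $d$ in $\PP^{n+1}$, and let $X$ be a smooth fiber.

(1) If $r\ge7$, then for every ring $R$ the extendable classes in $\HH^n(X,R)$ are exactly the multiples of $h^{n/2}$.

(2) If $r\le6$, then for every finite ring $R$ all classes in $\HH^n(X,R)$ are extendable.
\end{thm}

Theorem \ref{thm main} proves this with $\PP^{n+1}$ replaced by any smooth projective variety $Y$, and with no assumption on the cohomology of $Y$. It also proves (1) for $d=2$, and lists all pairs $(Y,d)$ with $d\geq 2$ for which (1) fails.

\begin{cor}[Corollary \ref{cor non-alg}]
Let $S$ be a smooth projective variety. Let $X$ be a very general complete intersection of dimension $n\ge1$, other than a linear space, a quadric, a cubic surface or an intersection of two quadrics of even dimension. The algebraic classes in $\HH^n(X,\Z)\otimes\HH^*(S,\Z)$ are zero if $n$ is odd, and are the classes $h^{n/2}\otimes u$ with $u$ algebraic if $n$ is even. In particular, $X\times S$ violates the integral Hodge conjecture as soon as $\HH^*(S,\Z)$ has torsion.
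\end{cor}

For example, if $X$ is a very general quartic surface and $S$ is an Enriques surface, then $\mathrm{Hdg}^4/\mathrm{Alg}^4$ of $X\times S$ is $(\Z/2\Z)^{21}$.

If finitely many primes are discarded, all hypotheses on the family can be removed.

\begin{thm}[Theorem \ref{thm general}]\label{thm intro general}
Let $X$ be a smooth fiber of any family. Let $I\subset\HH_k(X,\Z)$ consist of the classes that lie, rationally, in the sum of the images of the logarithms of the local monodromies. There is an integer $e\ge1$ such that, for $m$ prime to $e$, a class in $\HH^k(X,\Z/m\Z)$ is extendable if and only if it vanishes on $I$.
\end{thm}

\begin{rmk}
The number $7$ is the codimension of the locus of hypersurfaces with a simple elliptic singularity $T_{3,3,3}=\tilde E_6$. This singularity takes over the role of the node: the radical of its Milnor lattice dies in every model (Section 2). In smaller codimension only simple singularities occur, and these obstruct no class with finite coefficients (Section 3).

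With rational coefficients, extendability is governed by Deligne's invariant cycle theorem \cite{de}. Its integral version for a fixed semistable family is studied by Arapura, Greer and Zhang \cite{agz}. With finite coefficients every class becomes invariant after a base change, so invariance gives no information.
\end{rmk}

\section{Vanishing cycles under base change}

\subsection{Stably vanishing classes}

Let $\X\to B$ be a family of relative dimension $n$. An \textit{arc} is a holomorphic map from a small disc $\Delta$ around $0\in\C$. We put $\Delta^*=\Delta\setminus\{0\}$.

\begin{defn}
A class $\beta\in\HH_k(X_t,\Z)$, $t\in B^\circ$, is \textit{stably vanishing} if $j_{\tilde t*}\beta=0$ for every model and every $\tilde t$ above $t$. These classes form a group $K_k(X_t)$.
\end{defn}

An extendable class, with any coefficients, vanishes on $K_k(X_t)$.

\begin{lem}\label{lem K}
(1) The groups $K_k(X_t)$ form a local system on $B^\circ$.

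(2) Let $a$ be an arc in $B$ with $a(\Delta^*)\subset B^\circ$, and let $\beta_s\in\HH_k(X_{a(s)},\Z)$, $s\in\Delta^*$, be a flat single-valued section. Assume that $j_{\tilde a(s)*}\beta_{s^l}=0$ for every model, every $l\geq1$ and every arc $\tilde a$ in $\tilde B$ lifting $s\mapsto a(s^l)$. Then the classes $\beta_s$ are stably vanishing.
\end{lem}

\begin{proof}
Fix a model, and let $\tilde B^\circ$ be the preimage of $B^\circ$. The maps $j_{\tilde t*}$ vary flatly with $\tilde t$. Hence they define a holomorphic map from $\tilde B^\circ$ to a connected component $\Theta$ of the \'etale space of the local system $\Hom(\HH_k(X_t,\Z),\HH_k(\tX,\Z))$ on $B^\circ$. This map is proper, because $\tilde B^\circ\to B^\circ$ is, and its image contains an open set. By Remmert's theorem it is surjective. So every parallel transport of a map $j_{\tilde t*}$ is again of this form, which proves (1).

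For (2), let $\Theta_0$ be a connected component of $\Theta\times_B\Delta^*$. Evaluation on $\beta$ is constant on $\Theta_0$, and we must show that it is zero. The preimage of $\Theta_0$ is a union of connected components of $\tilde B\times_B\Delta^*$ which surjects onto $\Delta^*$. Its closure in $\tilde B\times_B\Delta$ is analytic, and meets the central fiber by properness. So there is an arc $\tilde a$ as in the statement which maps $\Delta^*$ to this preimage, and the assumption applies.
\end{proof}

\subsection{Local situation}

We refer to \cite{agv} for the standard facts on singularities. A hypersurface singularity of dimension $n$ whose Hessian has corank $3$ has an equation
\[
g(x_1,x_2,x_3)+x_4^2+\cdots+x_{n+1}^2=0,\qquad g=g_3+g_4+\cdots.
\]
It has type $T_{3,3,3}$ if the plane cubic $g_3=0$ is smooth, and then one may take $g=g_3$. It has type $T_{3,3,4}$ if this cubic is irreducible with a node at which $g_4$ does not vanish.

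The \textit{Milnor lattice} of an isolated hypersurface singularity is $L=\HH_n(M,\Z)$ with its intersection form, where $M$ is the Milnor fiber. By Lefschetz duality, its radical $\rad L$ is the image of $\HH_n(\partial M,\Z)$. If the singularity lies on a fiber $X_b$, each nearby smooth fiber $X_t$ contains a copy of $M$. This gives a map $\iota:L\to\HH_n(X_t,\Z)$.

\begin{prop}\label{prop local}
Let $p$ be a singular point of $X_b$. Assume either that $n$ is even and $p$ has type $T_{3,3,3}$, or that $n$ is odd and $p$ is a node. Then $\iota(\rad L)\subset K_n(X_t)$.
\end{prop}

For a node with $n$ odd we have $\rad L=L$, and the statement is due to Shen. It is included because the same proof covers it.

\begin{proof}
\textit{Step 1.} Let $(W_0,0)$ be the weighted homogeneous normal form of $(X_b,p)$. We construct a proper map $\nu:Z'\to W_0$ from a complex manifold such that, with $E=\nu^{-1}(0)$,
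\begin{itemize}
\item[(a)] $\HH_n(Z'\setminus E,\Z)\to\HH_n(W_0\setminus\{0\},\Z)$ is surjective;
\item[(b)] $\HH_n(Z'\setminus E,\Z)\to\HH_n(Z',\Z)$ is zero.
\end{itemize}

Let $n=2c+2$, and write $W_0=\{g_3(x)+u\cdot v=0\}$ with $u,v\in\C^c$. Then $Z=W_0\cap\{u=0\}$ is $C\times\C^c$, where $C$ is the affine cone over the elliptic curve $E=\{g_3=0\}$. Let $C'\to C$ be the resolution by the total space of $\calO_E(-1)$, and put $Z'=C'\times\C^c$. If $n>2$ then $\HH_n(Z')=0$. If $n=2$ then (b) follows from the Gysin sequence, as $\deg\calO_E(-1)\ne0$.

The weighted action of $\R_{>0}$ makes each of $Z'\setminus E$ and $W_0\setminus\{0\}$ the product of a compact space with $\R$. So the map in (a) is identified with the push-forward on the Borel--Moore groups $\BM_{n+1}$. It therefore suffices to show that the three maps
\[
\BM_{n+1}(Z')\to\BM_{n+1}(Z)\to\BM_{n+1}(W_0)\to\BM_{n+1}(W_0\setminus\{0\})
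\]
are surjective. This is clear for the last one. The first is $\BM_3(C')\to\BM_3(C)=\BM_3(C'\setminus E)$. It is surjective because $\HH_2(E)\to\BM_2(C')\cong\Z$ is multiplication by $-3$. For the second we may assume $c\geq1$. Then $W_0\setminus Z$ is an affine bundle over $\C^3\times(\C^c\setminus\{0\})$, so
\[
\BM_{n+1}(W_0\setminus Z)=\HH^{n-1}(W_0\setminus Z)=\HH^{n-1}(S^{n-3})=0.
\]

For a node with $n$ odd, write $W_0=\{u\cdot v=0\}$. If $n\ge3$, take $Z'=Z=\{u=0\}$. The same argument applies, since $W_0\setminus Z$ has the homotopy type of $S^n$. If $n=1$, let $Z'$ be the normalization.

\textit{Step 2.} Replace $W_0$ by its intersection with a small ball, viewed as a neighborhood of $p$ in $X_b$, and replace $Z'$ by the preimage. This does not affect (a) and (b). Since $\pi$ is smooth along $W_0\setminus\{0\}$, a class $\kappa\in\HH_n(W_0\setminus\{0\},\Z)$ moves to classes $\kappa_t$ on all nearby fibers. These are exactly the elements of $\iota(\rad L)$.

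Take a model and a point $\tilde b$ above $b$. Then $(W_0\setminus\{0\})\times\{\tilde b\}$ embeds in $\tX$. For $\tilde t$ near $\tilde b$, the class $j_{\tilde t*}\kappa_t$ is the image of $\kappa$ under this embedding. By Lemma \ref{lem K}, it is enough to show that this image is zero.

Lift $\kappa$ to $\kappa'\in\HH_n(Z'\setminus E,\Z)$, using (a). Resolving the closure of $Z'\setminus E$ in $Z'\times_{\X'}\tX$, we get a manifold $Z''$ with a map to $\tX$ and a proper map $\tau:Z''\to Z'$ which is an isomorphism over $Z'\setminus E$. Pull-back of compactly supported cohomology and Poincar\'e duality give $\tau^!:\HH_n(Z',\Z)\to\HH_n(Z'',\Z)$. This map commutes with the maps from the homology of the common open set $Z'\setminus E$. By (b), $\kappa'$ dies in $Z''$, and hence in $\tX$.
\end{proof}

\subsection{Global situation}

Let $Y\subset\PP^N$ be a smooth projective variety of dimension $n+1\geq2$, and let $d\ge2$. For a smooth member $X$ of $|\calO_Y(d)|$ put
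\[
V=\ker\big(\HH_n(X,\Z)\to\HH_n(Y,\Z)\big).
\]
By Lefschetz theory \cite{lam}, the vanishing cycles $\delta$ of a general pencil generate $V$ and are conjugate up to sign under monodromy. The monodromy group is generated by the maps $\beta\mapsto\beta\pm\langle\beta,\delta\rangle\delta$.

\begin{defn}
Let $n$ be even. The pair $(Y,d)$ is \textit{exceptional} if $d=3$ and $Y$ is a linear $\PP^3$, or if $d=2$ and $Y$ is a linear space, a quadric, or a scroll (a linear $\PP^n$-bundle) over a curve.
\end{defn}

\begin{lem}\label{lem exist}
If $n$ is even and $(Y,d)$ is not exceptional, then some member of $|\calO_Y(d)|$ has a point of type $T_{3,3,3}$, and some member has a point of type $T_{3,3,4}$.
\end{lem}

\begin{proof}
We use affine linear functions $x_1,\dots,x_{n+1}$ as local coordinates at a general point of $Y$.

Let $d\ge3$, and consider $g_3(x_1,x_2,x_3)+\sum_{i\ge4}x_i^2+G$. A smooth cubic $g_3$ and $G=0$ give $T_{3,3,3}$. To get $T_{3,3,4}$, let $g_3$ be irreducible with a node at a general point of $\PP^2$. Take $G=x_1^4$ if $d\ge4$, and $G=x_1^2x_4$ if $n\ge4$. In the remaining case $Y$ is not linear, so some affine linear function $w$ vanishes on $Y$ to order exactly $2$ at our point. Then take $G=x_1^2w$.

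Let $d=2$. By Ein \cite{ein}, a nonlinear smooth variety of dimension $n+1\geq3$ has dual defect at most $n-2$ unless it is a scroll over a curve, and a general hyperplane section lowers a positive defect by one. So a general linear section $Y_3\subset Y$ of dimension $3$ has defect $0$. Its general projection to $\PP^4$ is a hypersurface of degree at least $3$. Near a general point it is a graph
\[
w=q_2(x_1,x_2,x_3)+q_3(x_1,x_2,x_3)+\cdots
\]
with $q_2$ nondegenerate. By the classical theorem of Maschke, Pick and Berwald (see \cite{np}), such a hypersurface is a quadric if $q_2$ divides $q_3$ at a general point. Hence $q_2\nmid q_3$.

Choose $x_4,\dots,x_{n+1}$ to cut out $Y_3$. Subtract a linear combination of them from $w$, so that $w$ vanishes to order $2$ on $Y$, and let $w_2$ be its quadratic Taylor polynomial. For a linear form $l(x_1,x_2,x_3)$ and $\lambda\in\C$, consider the quadratic equation
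\[
\textstyle\sum_{i\ge4}x_i^2+(w-w_2)+lw+\lambda w^2=0 .
\]
Here $g_3=q_3+lq_2$, and $g_4$ is $\lambda q_2^2$ plus terms independent of $\lambda$. For general $l$ the cubic $g_3$ is smooth, by Bertini's theorem and because $dq_2\ne0$ at the base points. It remains to find $l$ such that $g_3$ is irreducible with a node off the conic $Q=\{q_2=0\}$.

For $o\notin Q$, the cubic is singular at $o$ exactly when $l$ equals $l_o=-d(q_3/q_2)_o$. If a linear form $\ell$ divides one of our cubics, then $\ell|_Q$ divides $q_3|_Q\neq0$, which leaves finitely many lines $\ell=0$. For each of them, the cubics in question have the form $\ell\cdot(q'+sq_2)$ with $s\in\C$, and only finitely many of the conics $q'+sq_2$ are singular. So for $o$ outside $Q$ and finitely many lines, the cubic $q_3+l_oq_2$ is irreducible, and $o$ is its only singular point. Thus $o\mapsto l_o$ is generically injective, hence generically an immersion. Its differential is given by the Hessian of $q_3/q_2$, so for general $o$ the singular point is a node.
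\end{proof}

\begin{prop}\label{prop global}
Let $B\subset|\calO_Y(d)|$ be a general linear system of dimension $r$. Assume either that $n$ is even, $(Y,d)$ is not exceptional and $r\ge7$, or that $n$ is odd and $r\ge1$. Then $K_n(X)=V$ for every smooth member $X$.
\end{prop}

\begin{proof}
Every model maps to $Y$, so $K_n(X)\subset V$. For odd $n$ the converse follows from Proposition \ref{prop local} and Lemma \ref{lem K}(1). Let $n$ be even.

Let $J$ be the set of pairs $(F,p)\in|\calO_Y(d)|\times Y$ such that $F$ is singular at $p$ with Hessian of corank at least $3$. Symmetric matrices of corank at least $3$ form an irreducible variety of codimension $6$, and $\calO_Y(d)$ generates $2$-jets. So $J$ is irreducible of dimension $\dim|\calO_Y(d)|-7$. By Lemma \ref{lem exist}, the open set $J_0\subset J$ where the singularity is $T_{3,3,3}$ is dense, and $J$ contains a point $(F_1,p_1)$ of type $T_{3,3,4}$. We claim that
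\begin{equation}\label{eq unit}
\langle\iota(\rad L),V\rangle=\Z\qquad\text{for all }(F,p)\in J_0 .
\end{equation}
The left side does not depend on the nearby smooth member, since these members form a connected set. It is locally constant on $J_0$, because the Milnor number is constant there. So we may take $(F,p)$ close to $(F_1,p_1)$. Then $L$ is a primitive sublattice of the Milnor lattice $L_1$ of $(F_1,p_1)$, and $\iota$ extends to a map $L_1\to V$ preserving intersection numbers.

By Gabrielov \cite{gab}, the Milnor lattice of $T_{3,3,i}$ in even dimension is, up to sign, the orthogonal sum of a null lattice of rank one and the lattice of the tree $T_{3,3,i}$. The tree $T_{3,3,3}$ is the affine diagram $\tilde E_6$, and the tree $T_{3,3,4}$ has determinant $\pm3$. Thus $L$ has rank $8$ and a radical of rank $2$, while $L_1$ has rank $9$, a radical of rank $1$, and $\det(L_1/\rad L_1)=\pm3$. Write $L_1=L\oplus\Z\delta_1$. Choose a basis $\kappa_0,\kappa_1$ of $\rad L$ with $\langle\kappa_0,\delta_1\rangle=0$. Then $\rad L_1=\Z\kappa_0$, and
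\[
\pm3=\det(L_1/\Z\kappa_0)=-\langle\kappa_1,\delta_1\rangle^2\det(L/\rad L).
\]
Hence $\langle\kappa_1,\delta_1\rangle=\pm1$, which proves \eqref{eq unit}.

The projection $J_0\to|\calO_Y(d)|$ has finite fibers, so its image has codimension $7$ and meets $B$. By Proposition \ref{prop local} and \eqref{eq unit}, the integers $\langle\kappa,\delta\rangle$, with $\kappa\in K_n(X)$ and $\delta$ a vanishing cycle, generate $\Z$. Since $K_n(X)$ is stable under monodromy, it contains $\langle\kappa,\delta\rangle\delta$ and all its conjugates. So it contains $\langle\kappa,\delta\rangle V$ for all $\kappa$ and $\delta$, and hence $V$.
\end{proof}

\section{Extension across simple singularities}

In this section $n=2c+2$, and $\Lambda$ is a finite commutative ring. We use the formalism of relative correspondences (\cite{ch}, \cite[\S8.6]{cg}). If $f_i:M_i\to A$ are proper and the $M_i$ are smooth varieties, a class in the Chow group of $M_1\times_AM_2$ induces a morphism from $Rf_{1*}\Lambda$ to a shift of $Rf_{2*}\Lambda$. This is compatible with composition, with \'etale pull-back on $A$, and with proper push-forward on $A$.

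For a complex $\mathcal G$ on a scheme $M$ over $T$ and an arc $a$ in $T$, let $\phi_a\mathcal G$ be the complex of vanishing cycles of the pull-back of $\mathcal G$ to $M\times_T\Delta$. The functor $\phi_a$ commutes with proper direct images, and $\phi_a\Lambda=0$ where $M$ is smooth over $T$.

\subsection{An induction process}\label{subsec cells}

Let $T$ be a smooth variety and $A=\A^3\times T$. Let $D=\{F=0\}\subset A$ be a flat family over $T$ of irreducible surfaces with isolated singularities. We assume:
\begin{itemize}
\item[$(*)$] there is a proper morphism $\sigma:D^+\to D$, with $D^+$ smooth over $T$, to which every field-valued point of $D$ lifts.
\end{itemize}
Let
\[
W=\{Fw^2+u\cdot v=0\}\subset A\times\PP^{2c},
\]
where $[w:u_1:\dots:u_c:v_1:\dots:v_c]$ are homogeneous coordinates. The locus $\Sigma$ where $W\to T$ is not smooth lies in $D\times\{[1:0:0]\}$ and has finite fibers over $T$. Let $\rho:\tilde W\to W$ be a resolution which is an isomorphism outside $\Sigma$, and put $E=\rho^{-1}\Sigma$.

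\begin{lem}\label{lem cells}
There is a cycle $\gamma$ of dimension $\dim W$ on $E\times_\Sigma E$ such that $\id-\gamma$ acts as zero on the cohomology sheaves of $\phi_aR\rho_*\Lambda$, for every arc $a$ in $T$.
\end{lem}

\begin{proof}
We adapt the usual treatment of relative cellular spaces \cite{kar}. In the ring of correspondences $\mathrm{CH}_*(\tilde W\times_A\tilde W)$, let $\mathcal J$ be the subgroup generated by the compositions that pass through $A$ or through $D^+$. It is a two-sided ideal, stable under transposition.

Each set $\{u_1=\dots=u_{i-1}=0,\ u_i\ne0\}$ in $W$ has the form $A\times\A^j$, since one can solve for $v_i$. The set $\{u=0\}$ is the union of $A\times\PP^{c-1}$ and $D\times\A^c$. So there is a chain of closed subsets
\[
E=W_{(0)}\subset W_{(1)}\subset\dots\subset W_{(m)}=\tilde W
\]
in which each $C_i=W_{(i)}\setminus W_{(i-1)}$ is either some $A\times\A^j$ or $(D\times\A^c)\setminus\Sigma$. Put $P=A$ in the first case and $P=D^+$ in the second. In both cases $P\times_AC_i$ is open in the product of $P$ with an affine space. Let $G$ be its closure in $P\times_A\tilde W$.

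Let $\xi$ be a cycle on $\tilde W\times_AW_{(i)}$. By homotopy invariance, its class on $\tilde W\times_AC_i$ is the flat pull-back of a cycle on $\tilde W$, respectively on $\tilde W\times_AD$. By $(*)$, this cycle is the push-forward of a cycle $z$ on $\tilde W\times_AP$. The composition $G\circ z$ lies in $\mathcal J$ and is supported on $\tilde W\times_AW_{(i)}$. Since $P\times_AC_i$ is flat over $P$, it has the same class as $\xi$ on $\tilde W\times_AC_i$. Thus $\xi$ is congruent modulo $\mathcal J$ to a cycle on $\tilde W\times_AW_{(i-1)}$.

By induction, the diagonal $\id$ is congruent to a cycle $\gamma_1$ on $\tilde W\times_AE$. Therefore $\id\equiv\gamma:=\gamma_1\circ{}^t\gamma_1$ modulo $\mathcal J$, and $\gamma$ is supported on $E\times_AE=E\times_\Sigma E$.

Let $q:W\to A$ be the projection. We have $\phi_a\Lambda_A=0$ and $\phi_aR\sigma_*\Lambda=0$. So $\mathcal J$ acts as zero on $\phi_aR(q\rho)_*\Lambda=Rq_*\phi_aR\rho_*\Lambda$. As $\phi_aR\rho_*\Lambda$ has finite support, the lemma follows.
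\end{proof}

\subsection{Global situation}

\begin{thm}\label{thm simple}
Let $\X\to B$ be a family of even relative dimension $n\geq 2$ whose fibers have at most simple (ADE) hypersurface singularities. Then there is a model for which all the maps $j_{\tilde t}^*:\HH^*(\tX,\Lambda)\to\HH^*(X_t,\Lambda)$ are surjective.
\end{thm}

\begin{proof}
We write $\Sigma$ for the non-smooth locus of any base change of the family. It is finite over the base.

\textit{Step 1.} We find a smooth projective $\tilde B$, generically finite over $B$, such that $\Sigma\subset\X'$ is covered by finitely many charts. A \textit{chart} consists of a Zariski open set $T\subset\tilde B$, data $F$, $D^+$, $W$ over $T$ as in \S\ref{subsec cells}, and \'etale $T$-morphisms $\X'\leftarrow U\to W$, the first of which is injective over $\Sigma$.

We first work over the normalization $\bar B$ of $B$ in an algebraic closure of $\C(B)$. Every finite surjection onto an open subset of $\bar B$ has a section. The local rings of $\bar B$ are strictly henselian with algebraically closed residue fields, and so are those of any scheme finite over an open subset of $\bar B$.

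Let $x$ be a closed point of $\Sigma$. The semiuniversal deformation of the singularity at $x$ has the form $F+u\cdot v=0$, where $F=0$ is the polynomial semiuniversal deformation of the surface singularity of the same type. By Elkik \cite{elk}, every deformation of an isolated singularity is, locally for the \'etale topology, a pull-back of the semiuniversal one. This gives $T$, $W$ and $U$. By the theorem of Brieskorn and Grothendieck \cite{slo}, the family $F=0$ has a projective simultaneous resolution over a finite cover of its base. Since $T$ lifts to this cover, we obtain $D^+$. The non-smooth locus of $D$ is finite over $T$, so its residue fields are algebraically closed and $(*)$ holds. An \'etale morphism to $\Sigma$ is a local isomorphism, so $U$ becomes injective over $\Sigma$ after shrinking.

Finitely many of these charts cover $\Sigma$. They are of finite presentation, so they descend to a finite cover of $B$. This includes $(*)$: by compactness of the constructible topology, it is witnessed by sections of $\sigma$ over finitely many finitely presented locally closed subschemes. Charts are preserved by base change, so we can take for $\tilde B$ a projective resolution of the finite cover.

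\textit{Step 2.} Resolve $\X'$ and each $W$ by a procedure that commutes with \'etale morphisms \cite{wl}. Let $\rho:\tX\to\X'$ be the result, and put $\mathcal C=R\rho_*\Lambda$. For each chart, pull the cycle of Lemma \ref{lem cells} back to $U$. Since $U\times_{\X'}\Sigma$ is an open subset of $\Sigma$, we get a cycle on an open subset of $\rho^{-1}\Sigma\times_\Sigma\rho^{-1}\Sigma$. Let $\bar\gamma$ be its closure.

Let $\varepsilon\in\mathrm{End}(\mathcal C)$ be the product, in any order, of the endomorphisms $\id-\bar\gamma$. It is the identity outside $\Sigma$. It kills the cohomology of every stalk of every $\phi_a\mathcal C$, because one of its factors does. The ring $\mathrm{End}(\mathcal C)$ is finite, so a positive power of $\varepsilon$ is idempotent. Its image is a direct summand $\mathcal F$ of $\mathcal C$ which equals $\Lambda$ outside $\Sigma$ and satisfies $\phi_a\mathcal F=0$ for all $a$. (Summands of $\mathcal C$ with full support are studied by Hone and Williamson \cite{hw}.)

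Let $\mathcal L$ be the direct image of $\mathcal F$ on $\tilde B$. It is a summand of the direct image of $\Lambda_{\tX}$, and its stalk at a point above $t\in B^\circ$ is $R\Gamma(X_t,\Lambda)$. Since $\phi_a\mathcal L=0$ for every arc, curve selection shows that the constructible sheaves $\mathcal H^k(\mathcal L)$ are locally constant.

\textit{Step 3.} After a finite \'etale base change these sheaves are constant. Consider the spectral sequence
\[
\HH^i(\tilde B,\mathcal H^k(\mathcal L))\Longrightarrow\HH^{i+k}(\tilde B,\mathcal L).
\]
By Bhatt \cite[Theorem 1.1]{bh}, a cohomology class of positive degree on a variety, with coefficients in a finite abelian group, dies on a finite surjective cover. Apply this successively to the differentials of the finitely many elements of the groups $\HH^0(\tilde B,\mathcal H^k(\mathcal L))$. We obtain a generically finite surjection $B_1\to\tilde B$, with $B_1$ smooth and projective, on which all these elements survive. By proper base change, $\HH^*(\tX\times_{\tilde B}B_1,\Lambda)$ surjects onto the cohomology of each fiber above $B^\circ$. A resolution of the main component of $\tX\times_{\tilde B}B_1$ is the required model.
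\end{proof}

\begin{lem}\label{lem codim}
Let $d\ge3$, and assume that $(Y,d)$ is not exceptional. The members of $|\calO_Y(d)|$ having a singular point that is not simple form a set of codimension at least $7$.
\end{lem}

\begin{proof}
We begin with isolated singularities. It suffices to fix $p\in Y$ and find $6$ conditions among the sections singular at $p$. Note that $\calO_Y(d)$ generates $3$-jets. Corank at least $3$ imposes $6$ conditions. An isolated singularity of corank at most $2$ has type $A$ or $D$, unless the corank is $2$ and the cubic term on the kernel of the Hessian is a cube, possibly zero. This last locus is irreducible of codimension $3+2=5$. It contains $x_1^3+x_2^2x_3+\sum_{i\ge3}x_i^2$, which has type $E_6$, and this type is open in it. So the other types have codimension at least $6$.

Now let $\Omega$ be an irreducible component of the set of sections with singular locus of positive dimension. Choose a component $\mathcal Z$ of $\{(F,p):F\in\Omega,\ p\in\mathrm{Sing}\,F\}$ which dominates $\Omega$ with fibers $Z_F$ of positive dimension. Differentiate the equation $F(p)=0$ along $\mathcal Z$. By generic smoothness, we find that for general $F$ every section in the tangent space $T_F\Omega$ vanishes on $Z_F$. An irreducible curve other than a line imposes at least $2d+1\ge7$ conditions on forms of degree $d$, as one sees by projecting it to a plane. So we may assume that a general $F\in\Omega$ is singular along a line.

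Given a line in $Y$, choose linear forms $y_0,y_1$ which are coordinates on it. Choose linear forms $y_2,\dots,y_{n+1}$ which vanish on it and have independent differentials on $Y$ at its general point. No nonzero form $f(y_0,y_1)+\sum_{i\geq 2} y_if_i(y_0,y_1)$ of degree $d$ is singular on $Y$ along the line. So the line imposes at least $(n+1)d+1$ conditions. The lines in $Y$ form a family of dimension at most $2n$, with equality only if $Y$ is linear. Hence $\Omega$ has codimension at least $(n+1)(d-2)+3$, and one more if $Y$ is not linear. This is at least $7$ unless $Y$ is a linear $\PP^3$ and $d=3$.
\end{proof}

\section{Applications to the integral Hodge conjecture}

We use the following form of Shen's non-algebraicity criterion.

\begin{lem}\label{lem slant}
Let $S$ be a smooth projective variety, and let $X$ be a fiber of a family which is very general with respect to $S$. If $z\in\HH^{2p}(X\times S,\Z)$ is algebraic and $\beta\in K_k(X)$, then the slant product $z/\beta\in\HH^{2p-k}(S,\Z)$ is zero.
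\end{lem}

\begin{proof}
We may assume that $z$ is the class of a subvariety. As $X$ is very general, this subvariety is a point on a component of the relative Hilbert scheme of $\X\times S$ that dominates $B$. Choose a closed subvariety of that component through this point which is generically finite and surjective over $B$, and let $\tilde B$ be a resolution of it. The closure of the universal subscheme gives a class $\tilde z$ on $\tX\times S$ restricting to $z$. Then $z/\beta=\tilde z/j_{\tilde t*}\beta=0$.
\end{proof}

Note also that, by Poincar\'e duality, if $\HH^*(S,\Z)$ has torsion of prime order $\ell$, then it has such torsion both in an even and in an odd degree.

\subsection{Special case: hypersurface sections}

\begin{thm}\label{thm main}
Let $Y\subset\PP^N$ be a smooth projective variety of dimension $n+1$, with $n\ge2$ even. Let $d\ge2$, and assume that $(Y,d)$ is not exceptional. Let $X$ be a smooth member of a general linear system $B\subset|\calO_Y(d)|$ of dimension $r$.

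(1) If $r\ge7$ and $R$ is any commutative ring, a class in $\HH^n(X,R)$ is extendable if and only if it is the restriction of a class in $\HH^n(Y,R)$.

(2) If $r\le6$, $d\ge3$ and $R$ is finite, then every class in $\HH^n(X,R)$ is extendable.

(3) Let $r\ge7$, and let $S$ be a smooth projective variety with torsion in $\HH^*(S,\Z)$. If $X$ is very general in $B$, then $X\times S$ carries a non-algebraic torsion class of even degree.
\end{thm}

\begin{proof}
(1) Classes from $Y$ extend to $\X$. Conversely, an extendable class $\alpha$ vanishes on $V$ by Proposition \ref{prop global}. The Lefschetz theorem gives $\HH_i(Y,X;\Z)=0$ for $i\le n$, so
\[
\HH^{n+1}(Y,X;R)=\Hom(\HH_{n+1}(Y,X;\Z),R).
\]
Since $V$ is the image of $\HH_{n+1}(Y,X;\Z)$, the coboundary of $\alpha$ is zero. Thus $\alpha$ comes from $Y$.

(2) By Lemma \ref{lem codim}, all members of $B$ have at most simple singularities. Apply Theorem \ref{thm simple}.

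(3) By \eqref{eq unit} and Poincar\'e duality, there are $\alpha\in\HH^n(X,\Z)$ and $\beta\in V=K_n(X)$ with $\langle\alpha,\beta\rangle=1$. Let $u\ne0$ be a torsion class of even degree on $S$. Then $(\alpha\otimes u)/\beta=u$, so $\alpha\otimes u$ is not algebraic by Lemma \ref{lem slant}.
\end{proof}

\begin{rmk}
The hypotheses of (1) are needed. If $(Y,d)$ is exceptional, a very general $X$ contains a linear space of dimension $n/2$ whose class does not come from $Y$. (For a scroll, take one in a singular fiber of the quadric fibration of $X$.) This class is algebraic, hence extendable. Nor can one allow $d=1$. If $Y$ is a general hypersurface of degree at least $4$ in $\PP^4$ or $\PP^6$, then Lemma \ref{lem codim} and a dimension count show that all its hyperplane sections have at most simple singularities. So Theorem \ref{thm simple} applies to the complete system $|\calO_Y(1)|$. We have not proved (2) for $d=2$.
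\end{rmk}

\begin{cor}\label{cor non-alg}
Let $S$ be a smooth projective variety. Let $X$ be a complete intersection of dimension $n\ge1$, very general with respect to $S$, which is not a linear space, a quadric, a cubic surface or an intersection of two quadrics of even dimension. Let $z\in\HH^n(X,\Z)\otimes\HH^i(S,\Z)$ with $n+i$ even.

(1) If $n$ is odd, $z$ is algebraic if and only if $z=0$.

(2) If $n$ is even, $z$ is algebraic if and only if $z=h^{n/2}\otimes u$ with $u$ algebraic.

Hence $\mathrm{Hdg}^{n+i}(X\times S,\Z)/\mathrm{Alg}^{n+i}(X\times S,\Z)$ contains $\HH^i(S,\Z)_{\mathrm{tor}}^{\oplus b}$, where $b>0$ is the rank of the primitive middle cohomology of $X$.
\end{cor}

\begin{proof}
Let $z$ be algebraic. The components of the relative Hilbert scheme are proper and $X$ is very general. So on every smooth complete intersection of the same type, some parallel transport of $z$ is algebraic.

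We may assume that all the equations have degree at least $2$. Let $d$ be the largest degree, and let $Y$ be a smooth complete intersection of the remaining degrees. If $n$ is even, $Y$ has Picard number one and so is not a scroll over a curve. Our exclusions then say that $(Y,d)$ is not exceptional. Transport $z$ to a very general member of $|\calO_Y(d)|$. Proposition \ref{prop global} and Lemma \ref{lem slant} give $z/\beta=0$ for all $\beta\in V$.

The group $\HH_n(X,\Z)$ is free, and $z$ is the same as a homomorphism $\HH_n(X,\Z)\to\HH^i(S,\Z)$. If $n$ is odd, then $V=\HH_n(X,\Z)$, so $z=0$. If $n$ is even, then $h^{n/2}$ induces an isomorphism $\HH_n(X,\Z)/V\cong\Z$, so $z=h^{n/2}\otimes u$. Now transport $z$ to a general complete intersection containing a linear space $\PP^{n/2}$, which is smooth. Restricting to $\PP^{n/2}\times S$ and pushing forward to $S$ shows that $u$ is algebraic. The converse is clear, and the last assertion holds because torsion classes are Hodge classes.
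\end{proof}

\subsection{General case: arbitrary families}

Let $\X\to B$ be any family of relative dimension $n$, and let $X=X_0$ be a smooth fiber. Consider a smooth curve $C$, a point $c\in C$, a morphism $C\to B$ sending $C\setminus\{c\}$ into $B^\circ$, and a path in $B^\circ$ from $0$ to the image of a point near $c$. The loop around $c$ gives a quasi-unipotent operator on $\HH_k(X,\Q)$, called a \textit{local monodromy}. Let $\N$ be the logarithm of a unipotent power of it. Let $I\subset\HH_k(X,\Z)$ be the preimage of $\sum\im\N$, where the sum is over all local monodromies.

\begin{thm}\label{thm general}
There is an integer $e\ge1$ with the following properties.

(1) $eI\subset K_k(X)\subset I$.

(2) For $m$ prime to $e$, a class in $\HH^k(X,\Z/m\Z)$ is extendable if and only if it vanishes on $I$.

(3) Assume that some local monodromy on $\HH_k(X,\Q)$ has infinite order. Let $S$ be a smooth projective variety whose cohomology has torsion of prime order $\ell\nmid e$. Then the integral Hodge conjecture fails on $X_t\times S$ for very general $t$.
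\end{thm}

\begin{proof}
We enlarge $e$ finitely many times in the course of the proof.

\textit{Step 1.} We show that $\ker\N\cap\im\N\subset K_k(X)\otimes\Q$ for every local monodromy. The argument uses classes that vanish on every component of a degenerate fiber, a device used by Schreieder \cite{sch} for Enriques surfaces.

After a base change on $C$, the family has a semistable model $\mathcal Z\to\Delta$ near $c$. Let $Z_i$ be the components of its central fiber, and put $j=2n-k$. The kernel of $\HH^j(\mathcal Z,\Q)\to\bigoplus\HH^j(Z_i,\Q)$ is the weight subspace $W_{j-1}$. The Clemens--Schmid sequence \cite{cl} is an exact sequence of mixed Hodge structures. So the image of this kernel in $\HH^j(X_s,\Q)$ is $\ker\N\cap W_{j-1}=\ker\N\cap\im\N$. By Poincar\'e duality, it suffices to prove that $\beta_s=\omega\cap[X_s]$ is stably vanishing whenever $\omega\in\HH^j(\mathcal Z,\Z)$ restricts to zero on every $Z_i$.

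Take a model and a lifted arc $\tilde a:\Delta'\to\tilde B$ as in Lemma \ref{lem K}(2). Let $\mathcal Z'\subset\mathcal Z\times\tX\times\Delta'$ be the closure of the smooth family over the punctured disc. In $\mathcal Z'$, the general fiber is homologous to the central fiber $\sum m_iZ_i'$. Each component $Z_i'$ maps into a component of the central fiber of $\mathcal Z$, so $\omega$ vanishes on it. Hence $\beta_s$ maps to $\sum m_i\,\omega\cap[Z'_i]=0$ in $\HH_k(\mathcal Z',\Z)$, and so it dies in $\tX$.

\textit{Step 2.} The monodromy representation on $\HH_k(X,\Q)$ is semisimple \cite{de}. By Lemma \ref{lem K}(1), the subspace $K_k(X)\otimes\Q$ has an invariant complement. On this complement each $\N$ is nilpotent with $\ker\N\cap\im\N=0$, and is therefore zero. Thus $\im\N\subset K_k(X)\otimes\Q$, and $eI\subset K_k(X)$ for some $e$. This gives the ``only if'' part of (2).

\textit{Step 3.} Let $\mathcal M$ be the local system on $B^\circ$ with fiber $\Hom(\HH_k(X,\Z)/I,\Z)$. Its local monodromies have finite order. Choose a model such that $\mathcal M/3$ is constant on $\tilde B^\circ$. An integral matrix of finite order that is congruent to the identity modulo $3$ is the identity. So $\mathcal M$ extends to a local system on $\tilde B$.

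Let $\tilde\pi:\tX\to\tilde B$ be the projection. By the decomposition theorem \cite{bbd} and semisimplicity, there is a morphism $\mathcal M_\Q[-k]\to R\tilde\pi_*\Q$ which induces the natural inclusion in $\HH^k(X,\Q)$. A positive multiple of it comes from a morphism $\mathcal M[-k]\to R\tilde\pi_*\Z$. Let $e$ be divisible by this multiple and by the order of the torsion of $\HH_*(X,\Z)$. For $m$ prime to $e$, the resulting morphism
\[
(\mathcal M/m)[-k]\to R\tilde\pi_*(\Z/m\Z)
\]
maps the fiber of $\mathcal M/m$ onto the group of classes in $\HH^k(X,\Z/m\Z)$ that vanish on $I$. On a finite \'etale cover of $\tilde B$ the sheaf $\mathcal M/m$ is constant, and its global sections give extensions of all these classes. This proves (2). A class outside $I$ is detected by one of them for a suitable $m$, so $K_k(X)\subset I$. This proves (1).

\textit{Step 4.} Under the assumption of (3), the group $K_k(X_t)$ contains a class $\beta$ of infinite order. Choose $\alpha\in\HH^k(X_t,\Z)$ with $\langle\alpha,\beta\rangle\ne0$. By parallel transport we may take this integer independent of $t$, and we let $e$ be divisible by it. Let $u\in\HH^i(S,\Z)$ have order $\ell$, with $i+k$ even. Then $(\alpha\otimes u)/\beta\neq0$, so the torsion class $\alpha\otimes u$ is not algebraic by Lemma \ref{lem slant}.
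\end{proof}

\begin{rmk}
Consider a linear system of hyperplane sections of $Y$ which contains a Lefschetz pencil and has smooth total space. The monodromy is irreducible on $V\otimes\Q$ and trivial on $\HH_n(X,\Z)/V$, so $I\otimes\Q$ is $0$ or $V\otimes\Q$. Thus, at almost all primes, one of the two alternatives of Theorem \ref{thm main} holds for every such system, including special ones and those with $d=1$. Only the ambient classes extend if some local monodromy has infinite order, and all classes extend otherwise. Theorem \ref{thm general} does not identify the excluded primes. Theorem \ref{thm main} shows that in its range there are none.
\end{rmk}

\end{document}
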